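# Šanin's condition does not imply separability in first countable Lindelöf spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Juhász and Shelah asked whether ZFC proves that a regular Lindelöf, or hereditarily Lindelöf, space of countable tightness is separable when every uncountable regular cardinal is a caliber of it. We answer both versions negatively. The Lindelöf counterexample is even first countable. It comes from a forcing construction of a directed set of cofinality $\aleph_\omega$ with no uncountable regular cardinal Tukey below it. We also answer their question about prescribing uncountably many non-calibers.

## 1. Introduction

A regular cardinal $\sigma$ is a *caliber* of a space $X$ if, for any nonempty open sets $U_i$ ($i<\sigma$), some point lies in $U_i$ for $\sigma$ many $i$. The *spectrum* $\operatorname{Sp}(X)$ is the set of uncountable regular cardinals that are not calibers of $X$. *Šanin's condition* says that $\operatorname{Sp}(X)=\emptyset$. Separable spaces satisfy it, and the question is when the converse holds.

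### Previous results

Šapirovskiĭ proved that a countably tight compact Hausdorff space with caliber $\omega_1$ is separable. For a regular Lindelöf countably tight space $X$, the following are known.

- If $\omega_1$ is a caliber, then $d(X)\le\mathfrak c$ (Arhangel'skiĭ [A]).
- Under CH, caliber $\omega_1$ implies separability. If $\aleph_\omega$ is a strong limit, Šanin's condition implies separability (Juhász and Szentmiklóssy [JSz]).
- Any countable set of uncountable regular cardinals can consistently be $\operatorname{Sp}(X)$, with $X$ hereditarily Lindelöf (Juhász and Shelah [JS1]).
- Consistently, $X$ can be first countable, hereditarily Lindelöf and nonseparable with caliber $\omega_1$ (Juhász, Soukup and Szentmiklóssy [JSS]).

The nonseparable examples above all fail Šanin's condition. Juhász and Shelah left two questions [JS1, Introduction and Problem 2.5].

1. Does ZFC prove that a regular (hereditarily) Lindelöf countably tight space satisfying Šanin's condition is separable?
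2. Can uncountable spectra be prescribed as freely as countable ones?

To my knowledge both have remained open.

### New results

Below, "zero-dimensional" includes Hausdorff.

**Theorem A.** It is consistent with $\mathfrak c=\aleph_{\omega+1}$ that there is a zero-dimensional, first countable, submetrizable Lindelöf space of density $\aleph_\omega$ satisfying Šanin's condition.

Both cardinals are the least possible, by Lemma 2.1 and Arhangel'skiĭ's theorem.

The main step concerns partial orders. Regard a poset $P$ as the first countable space whose open sets are the upward closed sets. Its density is the cofinality $\operatorname{cf}(P)$. It has caliber $\sigma$ exactly when every $\sigma$-sequence has a subsequence of length $\sigma$ with an upper bound. For directed $P$, the set $\operatorname{Sp}(P)$ is the uncountable part of its Tukey spectrum [I, GM].

**Theorem B.** Assume GCH. In a cofinality-preserving extension with no new countable sequences of ordinals, there is a directed poset $P$ with $|P|=\operatorname{cf}(P)=\aleph_\omega$ and $\operatorname{Sp}(P)=\emptyset$.

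No such poset exists under GCH itself (Remark 3.7). For the hereditarily Lindelöf version of Question 1, Cohen reals suffice.

**Theorem C.** Assume $\mathfrak c<\aleph_\omega$ and add at least $2^{\aleph_\omega}$ Cohen reals. In the extension there is a zero-dimensional, hereditarily Lindelöf, countably tight space of density $\aleph_\omega$ satisfying Šanin's condition.

Section 6 shows that the implication in Question 1 can also hold with $\mathfrak c$ arbitrarily large. It is therefore independent of ZFC $+\ \mathfrak c>\aleph_\omega$.

For Question 2, consider the hypothesis

**(H)** $\operatorname{cf}([\mu]^\kappa,\subseteq)\le\mu^+$ for all infinite cardinals $\kappa<\mu$.

It holds in every ccc extension of a model of GCH. By Jensen's covering lemma it also holds if $0^\#$ does not exist. A *limit point* of a set $B$ of ordinals is an ordinal $\nu>0$ with $\nu=\sup(B\cap\nu)$.

**Theorem D.**

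1. In ZFC, no countably tight space with caliber $\omega_1$ has a spectrum of order type $\omega_1$. In particular, $\{\aleph_{\xi+2}:\xi<\omega_1\}$ is not the spectrum of a countably tight space.
2. Under (H), every hereditarily Lindelöf space has countable spectrum.
3. Assume GCH, and let $A$ be a set of uncountable regular cardinals with $|A|<\min A$. The following are equivalent.
   - (i) In some ccc extension, $A$ is the spectrum of a regular Lindelöf countably tight space.
   - (ii) In some ccc extension, $A$ is the spectrum of a zero-dimensional first countable Lindelöf space.
   - (iii) $A$ is a countable union of sets $B$ such that $\nu^+\in A$ for every limit point $\nu$ of $B$.
4. If $A$ is a set of at most $\aleph_1$ uncountable regular cardinals and $\omega_1\in A$, then (ii) holds.

Thus the countability restriction in [JS1] cannot be relaxed for hereditarily Lindelöf spaces without large cardinals. Parts 3 and 4 decide, over a model of GCH, which sets of size $\aleph_1$ can be realized by Lindelöf spaces in ccc extensions.

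## 2. Preliminaries

Stronger forcing conditions are smaller. Elementary submodels are taken in a sufficiently large $H(\chi)$.

**Lemma 2.1.**

(a) If $\sigma$ is a caliber of $X$ and $X$ is the union of an increasing $\sigma$-sequence of sets, then one of these sets is dense.

(b) Every regular $\sigma>d(X)$ is a caliber of $X$.

(c) If $X$ is countably tight and nonseparable and $\operatorname{Sp}(X)=\emptyset$, then $d(X)$ has cofinality $\omega$. In particular $d(X)\ge\aleph_\omega$.

*Proof.* For (a), consider the complements of the closures. Part (b) is the pigeonhole principle. For (c), enumerate a dense set in type $d(X)$. If $\operatorname{cf}d(X)>\omega$, the closures of its proper initial segments cover $X$ by countable tightness, contradicting (a). ∎

**Lemma 2.2.** Let $\sigma$ be uncountable and regular, and let $\mathbb R$ be a $\sigma$-cc forcing.

(a) If $r_i\le r$ for $i<\sigma$, some extension of $r$ forces that $r_i$ is in the generic filter for $\sigma$ many $i$.

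(b) Suppose $E\subseteq I\times J$ has the property that for every $\sigma$-sequence in $I$, some element of $J$ is related to $\sigma$ many of its terms. Then $\mathbb R$ preserves this property.

*Proof.* (a) Otherwise $r$ forces the set of such $i$ to be bounded. By the chain condition, $r$ forces a fixed bound $j<\sigma$. The condition $r_{j+1}$ contradicts this.

(b) Below a given condition, choose $r_i$ deciding the $i$th term. Apply the property to the decided values, and then apply (a) to the resulting subsequence. ∎

In particular, ccc forcing preserves the spectrum of a ground model poset. It also preserves its cofinality, since every infinite set of ground model elements is covered by a ground model set of the same size.

## 3. Proof of Theorem B

Assume GCH. We add orders $\le_1,\le_2,\dots$ simultaneously. The order $\le_n$ is added by conditions of size less than $\omega_n$, and on their common domain it is contained in $\le_{n+1}$. The caliber $\omega_n$ is obtained at level $n$ and then passed down, one level at a time, to $\le_1$.

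### The forcing

Fix disjoint sets $L_k$ for $1\le k<\omega$, with $|L_k|=\omega_k$. Put $\operatorname{rk}x=k$ for $x\in L_k$, and let $L^n=\bigcup_{k\ge n}L_k$.

For a poset $s=(a_s,\le_s)$, write ${\downarrow_s}F$ for the downward closure of $F$. Call a set *$s$-bounded* if it is contained in ${\downarrow_s}F$ for some **finite** $F\subseteq a_s$.

For $n\ge1$, an *$n$-order* is a poset $s$, possibly empty, such that:

- $a_s\subseteq L^n$ and $|a_s|<\omega_n$;
- $x<_sy$ implies $\operatorname{rk}x<\operatorname{rk}y$;
- $s$ has a countable cofinal subset.

For $n$-orders, write $t\preceq s$ if $s$ is an induced suborder of $t$ and, for every $y\in a_t$, the *trace* $a_s\cap{\downarrow_t}\{y\}$ is $s$-bounded. This relation is transitive, since finite unions of $s$-bounded sets are $s$-bounded.

Suppose $z\in L^n\setminus a_s$ and $F\subseteq a_s$ is a finite set of elements of rank less than $\operatorname{rk}z$. Let $s[z,F]$ be obtained by adding $z$ as a maximal element whose strict predecessors are the elements of ${\downarrow_s}F$. Then $s[z,F]\preceq s$.

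An $n$-order $s$ *fits into* a poset $t$ if $a_s\cap L^{n+1}\subseteq a_t$ and
$$x,y\in L^{n+1}\ \text{ and }\ x\le_sy\quad\Longrightarrow\quad x\le_ty.$$

Let $\mathbb P_n$ consist of the sequences $p=\langle p_m:n\le m<\omega\rangle$ in which each $p_m$ is an $m$-order that fits into $p_{m+1}$. Order $\mathbb P_n$ coordinatewise by $\preceq$. Write $p_m=(a^p_m,\le^p_m)$.

Note that $a^p_m\cap L_k\subseteq a^p_k$ for $m\le k$, and $|a^p_k|<|L_k|$. So each $L_k$ has elements occurring nowhere in $p$.

**Lemma 3.1.** The intersection of fewer than $\omega_n$ dense open subsets of $\mathbb P_n$ is dense. Hence $\mathbb P_n$ adds no sequences of ground model elements of length less than $\omega_n$.

*Proof.* As in the usual strategic closure argument for adding a square sequence, we carry auxiliary data that allows us to pass limit stages. A *gauge* for $p$ is a sequence of functions $f_m:a^p_m\to\omega$, for $m\ge n$, such that:

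- (g1) $f_m(x)\ge\operatorname{rk}x$, and $x\le^p_my$ implies $f_m(x)\le f_m(y)$;
- (g2) $f_{m+1}(x)\le f_m(x)$ for $x\in a^p_m\cap L^{m+1}$;
- (g3) $\{x:f_m(x)<k\}$ is $p_m$-bounded for every $k$.

*Successor step.* We show that if $q\le p$, every gauge $f$ for $p$ extends to a gauge for $q$.

Choose a countable cofinal subset of each $q_m$, and list their union as a finite or infinite sequence $e_0,e_1,\dots$. Choose integers $w_l\ge\max(l,\operatorname{rk}e_l)$ such that
$$x\in a^p_m\ \text{ and }\ x\le^q_me_l\quad\Longrightarrow\quad f_m(x)\le w_l.$$
This is possible because only the levels $m\le\operatorname{rk}e_l$ matter, and at each of them the trace of $e_l$ is bounded. For $y\in a^q_m$ put
$$f'_m(y)=\min\Big(\{f_m(x):x\in a^p_m,\ y\le^q_mx\}\cup\{w_l:y\le^q_me_l\}\Big).$$
The choice of $w_l$ and (g1) show that $f'_m$ extends $f_m$. Property (g1) for $f'$ is immediate. If $y\in L^{m+1}$, then by fitting, every number in the displayed set at level $m$ is also in the set at level $m+1$. This gives (g2). Finally, if $f'_m(y)<k$, then $y$ lies below an element of $\{x:f_m(x)<k\}$ or below some $e_l$ with $l<k$. This gives (g3).

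*Limit step.* Let $\delta<\omega_n$ be a limit ordinal. Suppose $\langle p^j:j<\delta\rangle$ is decreasing and has gauges that extend one another. At each level $m$, take the unions of the domains, orders and gauges, obtaining $a_m$, $\le^\circ_m$ and $f_m$. By regularity, $|a_m|<\omega_m$.

Choose $c_k\in L_k\setminus a_k$ for $k\ge n$. Form $q_m$ by adding the points $c_k$, $k\ge m$, as maximal elements, with
$$x<^q_mc_k\iff x\in a_m\text{ and }f_m(x)<k.$$
By (g1), $q_m$ is an $m$-order in which the new points are cofinal. By (g2), it fits into $q_{m+1}$. By (g3), the trace of $c_k$ on each $p^j_m$ is bounded. Every other point belongs to some $p^{j'}_m$, so its trace is bounded too. Thus $q\le p^j$ for all $j<\delta$.

Setting $f_m(c_k)=k$ gives a gauge for $q$. Properties (g1) and (g2) are clear, and $\{x:f_m(x)<k\}$ lies in the downward closure of $\{c_l:m\le l\le k\}$.

The empty condition has a gauge, so every condition has one. The two steps let us construct a decreasing sequence, with a lower bound, that meets any given family of fewer than $\omega_n$ dense open sets. ∎

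Restriction from $\mathbb P_n$ to $\mathbb P_{n+1}$ is a projection, since strengthening the tail preserves fitting. Let $G_1$ be $\mathbb P_1$-generic, let $G_n$ be the induced generic filter on $\mathbb P_n$, and put $V_n=V[G_n]$. Thus $V_1\supseteq V_2\supseteq\cdots$. Let $\le_n$ be the union of the orders $\le^p_n$ for $p\in G_n$.

**Lemma 3.2.** In $V_n$, the relation $\le_n$ is a partial order on $L^n$, and:

(a) it is directed;

(b) every subset of size less than $\omega_n$ lies in the downward closure of a countable set;

(c) no subset of size less than $\omega_n$ is cofinal.

*Proof.* We can put any $x\in L^n$ into a condition $p$ by replacing $p_m$ with $p_m[x,\emptyset]$ whenever $n\le m\le\operatorname{rk}x$ and $x\notin a^p_m$. By Lemma 3.1, any $S\subseteq L^n$ of size less than $\omega_n$ in $V_n$ belongs to $V$, and the conditions with $S\subseteq a^p_n$ are dense. This proves (b).

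Given $p$ and a finite $F\subseteq a^p_n$, choose $z$ not occurring in $p$, of rank $k\ge n$ greater than all ranks in $F$. Replace $p_m$ with $p_m[z,F\cap L^m]$ for $n\le m\le k$. The result is a condition extending $p$. It forces that $z$ is above $F$ and below no element of $a^p_n$. This proves (a) and (c). ∎

In $V_{n+1}$, let $\mathbb Q_n$ be the set of $n$-orders that fit into $(L^{n+1},\le_{n+1})$, ordered by $\preceq$. By Lemma 3.1, the $n$-orders are the same in $V$ and $V_{n+1}$. The map
$$p\mapsto(\langle p_m:m>n\rangle,\check p_n)$$
embeds $\mathbb P_n$ densely into $\mathbb P_{n+1}*\dot{\mathbb Q}_n$. Indeed, given $(q,\dot s)$, strengthen $q$ so that it decides $\dot s=s$ and $a_s\cap L^{n+1}\subseteq a^q_{n+1}$. Then $s$ fits into $q_{n+1}$.

So $V_n$ is a $\mathbb Q_n$-generic extension of $V_{n+1}$. Also, by Lemma 3.1, $V_{n+1}$ has the same cardinals as $V$ up to and including $\omega_{n+1}$, and it satisfies $\omega_n^{<\omega_n}=\omega_n$.

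### Amalgamation and preservation

**Lemma 3.3.** Work in $V_{n+1}$. Let $u,\bar u,v\in\mathbb Q_n$ with $v\preceq\bar u$. Suppose an order isomorphism $e:u\to\bar u$ fixes $R=a_u\cap a_v$ pointwise. Let $w$ be the transitive closure of the union of $u$ and $v$. Then $w\in\mathbb Q_n$ and $w\preceq u,v$.

*Proof.* The orders $u$ and $v$ agree on $R$. Hence $w$ is their usual amalgam: it induces $u$ and $v$, and every comparison between a point of $a_u$ and a point of $a_v$ passes through a point of $R$. The requirements on size, ranks, countable cofinality and fitting are inherited from $u$ and $v$.

Let $y\in a_u$. If $y'\le_vr\le_uy$ with $r\in R$, then $y'\le_ve(y)$. So the trace of $y$ on $v$ is bounded.

Let $y'\in a_v$. Its trace on $\bar u$ lies in ${\downarrow_{\bar u}}e[F]$ for some finite $F\subseteq a_u$. If $y\le_ur\le_vy'$ with $r\in R$, then $r\in{\downarrow_u}F$, and so $y\in{\downarrow_u}F$. Thus the trace of $y'$ on $u$ is bounded. ∎

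**Lemma 3.4.** $\mathbb Q_n$ is $\omega_{n+1}$-cc in $V_{n+1}$, and $\mathbb P_1$ preserves cofinalities.

*Proof.* Since $\omega_n^{<\omega_n}=\omega_n$, the $\Delta$-system lemma and counting show that among any $\omega_{n+1}$ conditions, two are isomorphic over the intersection of their domains. They are compatible by Lemma 3.3, with $v=\bar u$.

Suppose a regular cardinal $\varrho$ of $V$ has cofinality $\tau<\varrho$ in $V_1$. Since $|\mathbb P_1|\le\aleph_{\omega+1}$, we have $\varrho\le\aleph_{\omega+1}$. So $\tau=\omega_n^V$ for some $n\ge0$. By Lemma 3.1, $\varrho$ has cofinality at least $\omega_{n+1}$ in $V_{n+1}$. But $V_1$ is obtained from $V_{n+1}$ by the finite iteration $\mathbb Q_n*\dots*\mathbb Q_1$, which is $\omega_{n+1}$-cc and is trivial if $n=0$. This is a contradiction. ∎

### Calibers

**Lemma 3.5.** In $V_n$, $\omega_n$ is a caliber of $(L^n,\le_n)$.

*Proof.* Work in $V_{n+1}$, with $\sigma=\omega_n$. All conditions in this proof belong to $\mathbb Q_n$. Suppose $s$ forces $\dot x_i\in L^n$ for $i<\sigma$.

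By Lemma 3.4, the set $S$ of all possible values of these names below $s$ has size at most $\sigma$. By Lemma 3.2(b) at level $n+1$, we can write $S=\bigcup_{l<\omega}S_l$, where each $S_l\cap L^{n+1}$ has a $\le_{n+1}$-upper bound.

**Claim.** There are $t\preceq s$, a finite $F\subseteq a_t$ and $l<\omega$ with the following property. For all $u\preceq t$ and $j<\sigma$, there are $v\preceq u$, $i\ge j$ and $x\in S_l\cap a_v$ such that
$$v\Vdash\dot x_i=x\qquad\text{and}\qquad a_u\cap{\downarrow_v}\{x\}\subseteq{\downarrow_u}F.\tag{1}$$

*Proof of the claim.* Suppose not. Build $s=t_0\succeq t_1\succeq\cdots$, countable cofinal sets $C_k\subseteq a_{t_k}$, and ordinals $j_k<\sigma$. By bookkeeping, arrange that for every finite $F\subseteq\bigcup_kC_k$ and every $l$, there is $k$ such that $F\subseteq a_{t_k}$ and $(u,j)=(t_{k+1},j_k)$ witnesses the failure of the property for $(t_k,F,l)$.

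The union $t_\omega$ has the countable cofinal set $\bigcup_kC_k$. So it is a condition, and it extends every $t_k$. Put $i=\sup_kj_k<\sigma$. Choose $v\preceq t_\omega$ deciding $\dot x_i=x$, with $x\in a_v$, and choose $l$ with $x\in S_l$.

The trace of $x$ on $t_\omega$ lies in ${\downarrow_{t_\omega}}F$ for some finite $F\subseteq\bigcup_kC_k$. At the stage $k$ assigned to $(F,l)$, statement (1) holds with $u=t_{k+1}$, and $i\ge j_k$. This contradiction proves the claim.

Fix $t,F,l$ as in the claim. Take an elementary submodel $M$ of size $\sigma$, closed under sequences of length less than $\sigma$, with $\sigma\subseteq M$. Let it contain $\mathbb Q_n$, $\langle\dot x_i:i<\sigma\rangle$, $t$, $F$ and $S_l$. Then $S_l\subseteq M$, and the domain of each condition in $M$ is a subset of $M$.

By Lemma 3.2(a),(c) at level $n+1$, choose $z\in L^{n+1}$ such that:

- $z$ is $\le_{n+1}$-above $(S_l\cup F)\cap L^{n+1}$;
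- $z$ is $\le_{n+1}$-below no element of $M\cap L^{n+1}$.

In particular $z\notin M$, and $\operatorname{rk}z$ exceeds all ranks in $S_l\cup F$. So $t^+=t[z,F]$ is a condition. We show that $t^+$ forces $\dot x_i\le_nz$ for unboundedly many $i<\sigma$.

Let $u\preceq t^+$ and $j<\sigma$, and put $R=a_u\cap M$. By closure, $M$ contains $R$ and a code for the isomorphism type of $u$ over $R$. By elementarity, there is a condition $\bar u\in M$ isomorphic to $u$ over $R$. Since $a_t\subseteq R$, we have $\bar u\preceq t$.

Apply the claim inside $M$ to $\bar u$ and $j$. We obtain $v\in M$ with $v\preceq\bar u$, an index $i\ge j$, and $x\in S_l\cap a_v$, satisfying (1) for $\bar u$. Then $a_u\cap a_v=R$. Since the isomorphism fixes $R\supseteq F$, we also have
$$R\cap{\downarrow_v}\{x\}\subseteq{\downarrow_u}F\subseteq{\downarrow_u}\{z\}.\tag{2}$$

Let $w$ be the amalgam from Lemma 3.3. Form $w'$ by adding all comparisons
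$$y<y'\qquad\text{where }y\le_wx\text{ and }z\le_wy'.\tag{3}$$
Since $\operatorname{rk}x<\operatorname{rk}z$, this is an $n$-order. It fits into $\le_{n+1}$: if $y\in L^{n+1}$ in (3), then $y\le_{n+1}x\le_{n+1}z\le_{n+1}y'$.

Every $y'$ in (3) satisfies $z\le_{n+1}y'$. Hence $y'\notin M$, so $y'\in a_u\setminus a_v$ and $z\le_uy'$. It follows that $w'$ induces $v$.

If also $y\in a_u$ in (3), then $y\le_ur\le_vx$ for some $r\in R$. By (2), $y\le_uz\le_uy'$ already. So $w'$ induces $u$.

In passing from $w$ to $w'$, points of $a_v$ gain no predecessors, and the trace on $v$ of any other point grows by at most ${\downarrow_v}\{x\}$. Therefore $w'\preceq u,v$. This condition forces $\dot x_i=x\le_nz$, as required. ∎

**Lemma 3.6.** If $1\le m\le n$, then in $V_m$ the cardinal $\sigma=\omega_n$ is a caliber of $(L^m,\le_m)$.

*Proof.* Use downward induction on $m$. The case $m=n$ is Lemma 3.5. For $m<n$, work in $V_{m+1}$ and suppose $s\in\mathbb Q_m$ forces $\dot x_i\in L^m$ for $i<\sigma$. Choose $s_i\preceq s$ deciding $\dot x_i=x_i$, with $x_i\in a_{s_i}$.

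By the induction hypothesis there is $z_0\in L^{m+1}$ such that, for $\sigma$ many $i$, either $x_i\in L_m$ or $x_i\le_{m+1}z_0$. By Lemma 3.2(a),(c), there is a set $Z$ of $\omega_m$ points strictly $\le_{m+1}$-above $z_0$. Each $a_{s_i}$ omits a point of $Z$. Since $\omega_m<\sigma$, a single $z\in Z$ is omitted for $\sigma$ many of these indices.

For those indices, $s_i[z,\{x_i\}]$ belongs to $\mathbb Q_m$ and forces $\dot x_i\le_mz$. Since $\mathbb Q_m$ is $\sigma$-cc, Lemma 2.2(a) completes the induction. ∎

In $V_1$, let $P=(L^1,\le_1)$. This is a directed poset of size $\aleph_\omega$. Lemmas 3.6 and 2.1(b) give $\operatorname{Sp}(P)=\emptyset$. Its cofinality is uncountable by Lemma 3.2(c), so it equals $\aleph_\omega$ by Lemma 2.1(c). Together with Lemmas 3.1 and 3.4, this proves Theorem B. ∎

**Remark 3.7.** Under GCH, every poset with empty spectrum has countable cofinality. Otherwise take a counterexample $P$ of least cofinality $\lambda$. By Lemma 2.1(c), it has a cofinal subset $\bigcup_{k<\omega}D_k$ with $|D_k|<\lambda$. For each $k$, the sets $D_k\cap{\downarrow}\{p\}$, $p\in P$, form a poset under inclusion with empty spectrum and size less than $\lambda$. By minimality this poset has countable cofinality. So countably many elements of $P$ dominate each $D_k$, a contradiction.

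## 4. From directed sets to first countable Lindelöf spaces

The topology below, and its relation to calibers, come from [JSS, §4]. The forcing is the standard finite-condition embedding into $\mathcal P(\omega)/\mathrm{fin}$, used there for the chain $\omega_2$. The additional point is that closing under finite unions makes the space Lindelöf for every directed set.

**Proposition 4.1.** For every nonempty directed poset $P$, a ccc forcing of size $|P|+\omega$ adds a zero-dimensional, first countable, submetrizable Lindelöf space $X$ with $\operatorname{Sp}(X)=\operatorname{Sp}(P)$ and $d(X)=\operatorname{cf}(P)+\omega$.

*Proof.* A condition is a triple $(F,n,f)$, where $F\subseteq P$ is finite, $n<\omega$ and $f:F\to\mathcal P(n)$. Put $(F',n',f')\le(F,n,f)$ if:

- $F\subseteq F'$ and $n\le n'$;
- $f'(p)\cap n=f(p)$ for $p\in F$;
- $f'(p)\setminus n\subseteq f'(q)$ whenever $p\le q$ are in $F$.

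Two conditions with the same $n$ that agree on their common domain are compatible. So the forcing is ccc by the $\Delta$-system lemma.

The generic filter gives sets $a_p\subseteq\omega$. Write $a_E=\bigcup_{q\in E}a_q$ for finite $E\subseteq P$. Then
$$a_p\subseteq^*a_E\iff p\le q\text{ for some }q\in E.\tag{4}$$
The implication from right to left is built into the forcing. For the converse, any condition can be extended by putting one new integer into exactly those $f(q)$ with $q\ge p$.

Let
$$X=\{b\subseteq\omega:b=^*a_E\text{ for some finite }E\subseteq P\}.$$
Give $b\in X$ the basic neighborhoods
$$[b,k]=\{c\in X:b\subseteq c,\ c\cap k=b\cap k\},\qquad k<\omega.$$
If $c\in[b,k]$, then $[c,k]\subseteq[b,k]$. So this defines a first countable topology refining the Cantor topology. Each $[b,k]$ is closed in the Cantor topology of $X$. Hence $X$ is zero-dimensional and submetrizable.

*Spectrum and density.* For $b=^*a_E$, choose an upper bound $\varphi(b)$ of $E$. By (4), $b\subseteq^*a_{\varphi(b)}$, and:

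- if $b\in[a_p,0]$, then $p\le\varphi(b)$;
- if $\varphi(b)\le q$, then $[b,k]$ contains $b\cup(a_q\setminus k)$, a finite modification of $a_q$.

The first fact shows that calibers of $X$ are calibers of $P$, and that $\varphi$ maps dense sets to cofinal sets. Each $a_q$ has only countably many finite modifications. So the second fact shows that uncountable regular calibers of $P$ are calibers of $X$, and that $d(X)\le\operatorname{cf}(P)+\omega$. The forcing changes neither $\operatorname{Sp}(P)$ nor $\operatorname{cf}(P)$.

*Lindelöfness.* Let $\dot k$ name a function $X\to\omega$. It suffices to find a countable subcover of $\{[b,k(b)]:b\in X\}$.

For finite $E\subseteq P$ and $s\subseteq n$, let $\dot b(E,n,s)$ be the canonical name for $s\cup(a_E\setminus n)$. Every point of $X$ has such a description, with $n$ arbitrarily large. Take a countable elementary submodel $N$ containing $P$ and $\dot k$. We show that the neighborhoods assigned to points with descriptions in $N$ cover $X$.

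By density, it is enough to consider a condition $u=(F,n,f)$ and a point $\dot c=\dot b(E,n,s)$ with $E\subseteq F$ and the same $n$. Put
$$E_0=\{p\in F\cap N:p\le q\text{ for some }q\in E\},\qquad \dot b=\dot b(E_0,n,s).$$
Then $\dot b\in N$ and $u\Vdash\dot b\subseteq\dot c$.

In $N$, extend $(F\cap N,n,f{\restriction}(F\cap N))$ to a condition $v=(F',n',f')$ that forces $\dot k(\dot b)\le n'$. Define $w=(F\cup F',n',f'')$ by $f''{\restriction}F'=f'$ and
$$f''(q)=f(q)\cup\bigcup\{f'(p)\setminus n:p\in F\cap N,\ p\le q\}\qquad(q\in F).$$
The two definitions agree on $F\cap F'=F\cap N$. The formula shows that $w\le u,v$, and that $w$ forces $\dot c\cap n'=\dot b\cap n'$. Hence $w\Vdash\dot c\in[\dot b,\dot k(\dot b)]$. ∎

**Proof of Theorem A.** Apply Proposition 4.1 to the poset of Theorem B. The model of Theorem B satisfies $\aleph_\omega^{\aleph_0}=\aleph_{\omega+1}$. The ccc forcing has size $\aleph_\omega$ and adds $\aleph_\omega$ distinct reals. So $\mathfrak c=\aleph_{\omega+1}$ in the final model. ∎

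## 5. Proof of Theorem C

Two devices here come from Juhász and Shelah's construction of hereditarily Lindelöf spaces of singular density [JS2]. They obtain a well-founded family of closed sets from a maximal almost disjoint family, and they split the complements generically. That paper does not consider tightness or calibers. We obtain both by first passing to a minimal closed set of full size.

A space is *Noetherian* if it has no infinite strictly decreasing sequence of closed sets. In such a space, every family of open sets has a finite subfamily with the same union.

**Lemma 5.1.** If $\mathfrak c<\aleph_\omega$, there is a nonseparable, countably tight Noetherian space $Y$ of size $\aleph_\omega$ with $\operatorname{Sp}(Y)=\emptyset$.

*Proof.* Let $\mathcal A$ be a maximal almost disjoint family of countably infinite subsets of $\omega_\omega$. Declare $C\subseteq\omega_\omega$ closed if it contains every $B\in\mathcal A$ that it meets in an infinite set. This defines a topology.

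For any set $S$, the union of the closures of its countable subsets is closed. So the topology is countably tight.

A set of size at most $\mathfrak c$ has infinite intersection with at most $\mathfrak c$ members of $\mathcal A$. Closing off in $\omega_1$ steps shows that countable sets have closures of size at most $\mathfrak c$.

Suppose $C_0\supsetneq C_1\supsetneq\cdots$ are closed, and pick $y_k\in C_k\setminus C_{k+1}$. Some $B\in\mathcal A$ contains infinitely many $y_k$. Then $B\subseteq C_k$ for every $k$, which is impossible. So the space is Noetherian.

Let $Y$ be a minimal closed set of size $\aleph_\omega$. It is nonseparable, and its proper closed subsets have size less than $\aleph_\omega$. Given $\omega_n$ proper closed subsets, with $n\ge1$, there is $k$ such that $\omega_n$ of them have size at most $\omega_k$. These do not cover $Y$. Hence $\omega_n$ is a caliber, and Lemma 2.1(b) handles the larger regular cardinals. ∎

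Fix this $Y$ and a cardinal $\kappa\ge2^{\aleph_\omega}$. List the nonempty open subsets of $Y$ as $\langle U_i:i<\kappa\rangle$, each infinitely often. Let $X=Y\times\omega$, with projection $\pi:X\to Y$, and put
$$T=\{(x,i)\in X\times\kappa:\pi(x)\in U_i\}.$$
Force with the finite partial functions from $T$ to $2$. This is the forcing that adds $\kappa$ Cohen reals.

Let $g$ be the generic function, and put $W_i=\{x:(x,i)\in T,\ g(x,i)=1\}$. Give $X$ the topology generated by the sets $W_i$ and their complements. By genericity these sets separate points, so $X$ is zero-dimensional.

For a finite partial function $\varepsilon$ from $\kappa$ to $2$, let $[\varepsilon]$ be the corresponding basic clopen set. Put
$$U_\varepsilon=Y\cap\bigcap_{\varepsilon(i)=1}U_i,\qquad \varepsilon^x=\{((x,i),\varepsilon(i)):i\in\operatorname{dom}\varepsilon,\ (x,i)\in T\}.$$
A condition forces $x\in[\varepsilon]$ exactly when $\pi(x)\in U_\varepsilon$ and the condition contains $\varepsilon^x$.

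**Calibers and nonseparability.** By genericity, $\pi\big[[\varepsilon]\big]=U_\varepsilon$. By Lemma 2.2(b), the family of nonempty ground model open subsets of $Y$ still has every uncountable regular caliber. Since the fibers of $\pi$ are countable, $\operatorname{Sp}(X)=\emptyset$.

The projection of a countable subset of $X$ is covered by a countable ground model set, which misses some $U_i$. So $X$ is nonseparable.

**Hereditary Lindelöfness.** Let $\dot O$ name a set of finite functions $\varepsilon$. Take a countable elementary submodel $N$ containing $\dot O$ and the ground model objects above. It suffices to prove, in the extension, that
$$\bigcup_{\varepsilon\in O}[\varepsilon]\setminus N\subseteq\bigcup_{\varepsilon\in O\cap N}[\varepsilon].$$
Suppose $x\notin N$ and $p$ forces $\varepsilon\in\dot O$ and $x\in[\varepsilon]$. Let
$$\eta=\{(i,p(x,i)):i\in N,\ (x,i)\in\operatorname{dom}p\}.$$
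Consider the set of pairs $(q,\varepsilon')$ such that $q\supseteq p\cap N$, $q\Vdash\varepsilon'\in\dot O$, and $\varepsilon'\cup\eta$ is a function. This set belongs to $N$ and contains $(p,\varepsilon)$.

Finitely many of the associated sets $U_{\varepsilon'}$ cover their union. By elementarity, there is such a pair $(q,\varepsilon')\in N$ with $\pi(x)\in U_{\varepsilon'}$. Since $x\notin N$ and $\varepsilon'$ agrees with $\eta$, the union $p\cup q\cup(\varepsilon')^x$ is a condition. It forces $\varepsilon'\in\dot O$ and $x\in[\varepsilon']$.

**Countable tightness.** Suppose $p$ forces $x\in\overline{\dot S}\setminus\dot S$. Take a countable elementary submodel $N$ containing $p,x,\dot S$ and the ground model objects above. Let $q\le p$ force $x\in[\varepsilon]$. We extend $q$ to force $\dot S\cap N\cap[\varepsilon]\ne\emptyset$.

Let $K$ be the finite set of points of $X\cap N$ mentioned by $q$. The set
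$$Z=\{\pi(z):z\notin K\text{ and some }r\supseteq q\cap N\text{ forces }z\in\dot S\cap[\varepsilon\cap N]\}$$
belongs to $N$.

We check that $\pi(x)\in\overline Z$ in $Y$. Given an open $U\ni\pi(x)$, choose $i$ with $U_i=U$ and $(x,i)\notin\operatorname{dom}q$. Extend $q$ to force $x\in W_i$. Then $\dot S\cap[\varepsilon\cap N]\cap W_i$ is forced to be infinite. Deciding an element of it outside $K$ shows that $Z\cap U\ne\emptyset$.

By countable tightness of $Y$ and elementarity, $\pi(x)\in\overline{Z\cap N}$. So $U_\varepsilon$ meets $Z\cap N$. Choose corresponding witnesses $z,r\in N$. Then
$$q\cup r\cup(\varepsilon\setminus N)^z$$
is a condition, because $q\cap N\subseteq r\subseteq N$ and $z\notin K$. It forces $z\in\dot S\cap[\varepsilon]$.

Finally, $d(X)=\aleph_\omega$ by Lemma 2.1(c). This proves Theorem C. ∎

## 6. A large continuum does not suffice

Primavesi's principle *superclub* provides sets $A_\delta\subseteq\delta$, for countable limit ordinals $\delta$, with the following property. Every uncountable $A\subseteq\omega_1$ has an uncountable subset $B$ such that $B\cap\delta=A_\delta$ for stationarily many $\delta$.

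Garti and Shelah [GS] proved that superclub is consistent with $\operatorname{cov}(\mathcal M)$, and hence $\mathfrak c$, arbitrarily large. It yields the conclusion that [JSz] obtained from CH.

**Proposition 6.1.** Under superclub, every regular Lindelöf countably tight space with caliber $\omega_1$ is separable.

*Proof.* Suppose $X$ is a counterexample. Recursively choose points $x_\delta$ and nonempty open sets $U_\delta$ for $\delta<\omega_1$. Choose $x_\delta\in\bigcap_{\xi\in A_\delta}U_\xi$ if $\delta$ is a limit and this set is nonempty, and choose it arbitrarily otherwise. Then choose $U_\delta$ with
$$\overline{U_\delta}\cap\overline{\{x_\xi:\xi\le\delta\}}=\emptyset.$$

Caliber $\omega_1$ and superclub give an uncountable $B$ such that $\bigcap_{\xi\in B}U_\xi\ne\emptyset$ and $S=\{\delta:B\cap\delta=A_\delta\}$ is unbounded. By Lindelöfness, choose
$$x\in\bigcap_{\xi<\omega_1}\overline{\{x_\delta:\delta\in S,\ \delta>\xi\}}.$$
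Then $x\in\overline{U_\xi}$ for all $\xi\in B$. By countable tightness, $x\in\overline{\{x_\eta:\eta\le\xi\}}$ for some $\xi\in B$. This is a contradiction. ∎

## 7. Proof of Theorem D

Connections between products of cardinals and the spectra of directed sets go back to Isbell [I]; see also [G]. Here we need versions for topological spaces.

For each $\varrho\in\operatorname{Sp}(X)$, fix nonempty open sets $U^\varrho_i$, $i<\varrho$, witnessing that $\varrho$ is not a caliber. Put
$$h_x(\varrho)=\sup\{i:x\in U^\varrho_i\}<\varrho.$$
For every $\alpha<\varrho$, the set $\{x:h_x(\varrho)>\alpha\}$ is nonempty and open.

We use the following standard facts. Let $B$ be an infinite set of regular cardinals with $|B|<\min B$, and let $\mu=\sup B$. By covering the ranges of functions, (H) gives $\operatorname{cf}(\prod B,\le)\le\mu^+$.

If $B$ has no maximum, let $\le^*$ denote domination outside a bounded subset of $B$. A *scale* is a $\le^*$-increasing cofinal sequence of regular length. Any fewer than $\mu$ functions are $\le^*$-bounded, and since $\mu$ is singular, so are any $\mu$ functions. Thus every scale has length greater than $\mu$, and under (H) there is a scale of length $\mu^+$.

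In ZFC, some unbounded subset of $B$ carries a scale. This follows from Shelah's pcf theorem [AM]. Take the least $\theta$ whose generator $b_\theta$ is unbounded in $B$. Then $J_{<\theta}$ consists of bounded sets, and $\prod b_\theta/J_{<\theta}$ has true cofinality $\theta$.

**Lemma 7.1.** Let $X$ be countably tight, with uncountable regular caliber $\kappa$. Let $B\subseteq\operatorname{Sp}(X)$ have order type $\kappa<\min B$, and put $\mu=\sup B$.

(a) If $B$ carries a scale of length $\theta$, then $\theta\in\operatorname{Sp}(X)$.

(b) If (H) holds and $X$ is regular and Lindelöf, then $\nu^+\in\operatorname{Sp}(X)$ for $\nu=\mu$ and for a club of $\nu<\mu$.

*Proof.* For $g\in\prod B$, let $X_g=\{x:h_x{\restriction}B\le^*g\}$. This is the increasing union, over $\nu<\mu$, of the proper closed sets
$$\{x:h_x(\varrho)\le g(\varrho)\text{ for all }\varrho\in B\setminus\nu\}.$$
Since $\operatorname{cf}\mu=\kappa$, the set $X_g$ is closed by countable tightness and proper by Lemma 2.1(a). As $g$ runs through a scale, the sets $X_g$ increase and cover $X$. Another application of Lemma 2.1(a) proves (a).

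For (b), the case $\nu=\mu$ follows from (a). Let $E$ be the set of limit points $\nu<\mu$ of $B$ such that $\nu^+$ is a caliber. For $\nu\in E$, apply Lemma 2.1(a) along a scale of length $\nu^+$ on $B\cap\nu$. We obtain $f_\nu\in\prod(B\cap\nu)$ such that
$$D_\nu=\{x:h_x{\restriction}(B\cap\nu)\le^*f_\nu\}$$
is dense. Since $|E|\le\kappa<\min B$, some $g\in\prod B$ dominates every $f_\nu$ pointwise.

Choose a nonempty open $U$ with $\overline U\cap X_g=\emptyset$. For each $\alpha<\mu$, the open sets $\{x:h_x(\varrho)>g(\varrho)\}$, for $\varrho\in B\setminus\alpha$, cover $\overline U$. Countably many suffice, and their indices are bounded in $\mu$.

Closing off under these bounds gives a club of limit points $\nu$ of $B$ such that every $x\in U$ satisfies $h_x(\varrho)>g(\varrho)$ for unboundedly many $\varrho\in B\cap\nu$. No such $\nu$ belongs to $E$, since $U$ would miss $D_\nu$. ∎

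**Part 1.** Suppose $\omega_1$ is a caliber and $\operatorname{Sp}(X)$ has order type $\omega_1$. Choose an unbounded $B\subseteq\operatorname{Sp}(X)$ carrying a scale. By Lemma 7.1(a), its length belongs to $\operatorname{Sp}(X)$. But this length exceeds $\sup\operatorname{Sp}(X)$, a contradiction.

**Part 2.** Assume (H), and suppose $\operatorname{Sp}(X)$ is uncountable. Choose $\varrho_\eta\in\operatorname{Sp}(X)$, for $\eta<\omega_1$, with $\varrho_0>\omega_1$ and $\varrho_\eta>(\sup_{\xi<\eta}\varrho_\xi)^+$. For $\alpha<\varrho_\eta$, choose $x_{\eta,\alpha}$ with $h_{x_{\eta,\alpha}}(\varrho_\eta)>\alpha$.

By (H), $\operatorname{cf}\prod_{\xi<\eta}\varrho_\xi<\varrho_\eta$. So there is $g_\eta\in\prod_{\xi<\eta}\varrho_\xi$ such that, for unboundedly many $\alpha<\varrho_\eta$,
$$h_{x_{\eta,\alpha}}(\varrho_\xi)\le g_\eta(\xi)\quad\text{for all }\xi<\eta.$$
Put $g(\xi)=\sup_{\eta>\xi}g_\eta(\xi)<\varrho_\xi$. For each $\eta$, choose such an $\alpha$ above $g(\eta)$, and let $x_\eta=x_{\eta,\alpha}$.

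The open set $\{x:h_x(\varrho_\xi)>g(\xi)\}$ contains $x_\xi$ and no $x_\eta$ with $\eta>\xi$. Hence $\{x_\eta:\eta<\omega_1\}$ is not Lindelöf.

**Part 3.** Call $B\subseteq A$ *tame* if $\nu^+\in A$ for every limit point $\nu$ of $B$. Singletons are tame, as are finite unions of tame sets. The implication (ii)$\Rightarrow$(i) is immediate.

*(i)$\Rightarrow$(iii).* Let $\mu$ be a limit point of $A$ of uncountable cofinality. Since $\operatorname{cf}\mu\le|A|<\min A$, this cofinality is a caliber of the space in (i). Apply Lemma 7.1(b) in the extension. We obtain $\mu^+\in A$, and $\nu^+\in A$ for a club of $\nu<\mu$. By the ccc, this club contains a ground model club.

Now work in the ground model. We show by induction on $\mu$ that $A\cap\mu$ is a countable union of tame sets. This is immediate from the induction hypothesis unless $\mu$ is a limit point of $A$ of uncountable cofinality.

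In that case, take a continuous increasing sequence $\langle\nu_\xi:\xi<\operatorname{cf}\mu\rangle$ cofinal in $\mu$, with $\nu_0=0$ and $\nu_\xi^+\in A$ for $\xi>0$. Write
$$A\cap[\nu_\xi,\nu_{\xi+1})=\bigcup_{k<\omega}B_{\xi,k}$$
with each $B_{\xi,k}$ tame. A limit point of $\bigcup_\xi B_{\xi,k}$ is a limit point of one $B_{\xi,k}$, or some $\nu_\xi$, or $\mu$. So these countably many unions are tame, and they cover $A\cap\mu$.

*(iii)$\Rightarrow$(ii).* Write $A$ as an increasing union of tame sets $B_k$. Let $P$ consist of the functions in $\prod A$ that vanish outside some $B_k$, ordered pointwise. Then $P$ is directed. The functions supported on a single coordinate show that $A\subseteq\operatorname{Sp}(P)$.

Let $\sigma\notin A$ be uncountable and regular, and consider a $\sigma$-sequence in $P$. We may assume that all its terms vanish outside one tame set $B$.

We claim that $|\prod(B\cap\sigma)|<\sigma$. This is trivial if $B\cap\sigma$ is empty. Otherwise put $\nu=\sup(B\cap\sigma)$. If $\nu\in B$, then GCH and $|B|<\nu$ bound the size by $\nu<\sigma$. If $\nu\notin B$, then $\nu$ is a singular limit point of $B$. Hence $\nu^+\in A$, and the size is at most $\nu^+<\sigma$.

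So $\sigma$ many terms agree below $\sigma$. Their pointwise supremum belongs to $P$, because the remaining coordinates are regular cardinals greater than $\sigma$. Thus $\operatorname{Sp}(P)=A$, and Proposition 4.1 gives (ii).

**Part 4.** Let $P$ consist of the finitely supported functions in $\prod A$. Again $P$ is directed and $A\subseteq\operatorname{Sp}(P)$. An uncountable regular $\sigma\notin A$ exceeds $|A|$. So in any $\sigma$-sequence, $\sigma$ many terms have the same finite support and agree below $\sigma$. These terms have an upper bound. Hence $\operatorname{Sp}(P)=A$, and Proposition 4.1 applies. ∎

Two questions remain. Can a nonseparable regular space satisfying Šanin's condition be both first countable and hereditarily Lindelöf? Is Theorem D(2) provable without (H)?
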